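\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathscr E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\supp}{\operatorname{supp}}

\title[Short proofs of Runge type theorems]{Short proofs of Runge type theorems for smooth Whitney jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cia\'s and Kalmes characterized the closed sets $F_1\subset F_2$ in $\R^d$ for which every smooth Whitney jet solving $P(D)f=0$ on $F_1$ is a limit of solutions on $F_2$. They derived geometric conditions for elliptic operators and for a class of operators with one characteristic direction, which includes the heat and Schr\"odinger operators. We give short proofs of these three theorems at full strength. The characterization is read off from one identity between subspaces of $C^\infty(\R^d)$. The solutions supported in a slab which are needed in the non-elliptic case come from a Neumann series. A single connectedness argument replaces the separate treatments of the plane and of higher dimensions, and it allows continuous graphs in place of $C^1$-boundaries.
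\end{abstract}

\maketitle

\section{Introduction}

Runge's theorem makes holomorphic approximation a question of topology: functions on a plane open set can be approximated by functions on a larger one exactly when the larger set fills none of the holes of the smaller. Lax \cite{Lax} and Malgrange \cite{Malgrange} proved the same for solutions of elliptic equations. For a general operator $P(D)$ with constant coefficients and $P$-convex open sets, Tr\`eves \cite[Theorem 26.1]{Treves} expressed the approximation property through supports of distributions. Geometric conditions in non-elliptic cases were found by Jones \cite{Jones} for the heat equation, by Kalmes \cite{Kalmes} for operators with one characteristic direction, and by Debrouwere and Kalmes \cite{DK} for operators which are elliptic along a subspace.

Cia\'s and Kalmes \cite{CK1} developed the corresponding theory for smooth Whitney jets on closed sets, and they treated further operators and systems in \cite{CK2}. The basic result of \cite{CK1} is a support criterion for $P$-Runge pairs, valid for every non-constant polynomial $P$ (Definition \ref{def:runge} and Theorem \ref{thm:criterion} below). Its main geometric consequences are Theorems A and B. The aim of this note is to give simpler proofs of all three results.

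\begin{thmA}
Let $P$ be a non-constant polynomial and let $F_1\subset F_2\subset\R^d$ be closed. If $(F_1,F_2)$ is a $P$-Runge pair, then no bounded component of $\R^d\setminus F_1$ lies in $F_2$. For elliptic $P$ the converse holds as well.
\end{thmA}

We write $e_1,\ldots,e_d$ for the standard basis of $\R^d$ and put
\[
H_c=\{x\in\R^d\colon x_1=c\},\qquad S_{c,\varepsilon}=\{x\in\R^d\colon |x_1-c|<\varepsilon\}.
\]
The boundary conditions in (b) and (c) below are explained in Definition \ref{def:boundary}.

\begin{thmB}
Let $d\geq2$ and let $P(\xi)=\sum_{k=0}^mQ_k(\xi_1,\ldots,\xi_{d-1})\xi_d^k$ have degree $m$. Suppose that the real zeros of the principal part $P_m$ are exactly the multiples of $e_1$, and that $Q_k$ has degree less than $m-k$ in $\xi_1$ for each $k<m$. For closed sets $F_1\subset F_2\subset\R^d$, each of the following statements implies the next.
\begin{itemize}
\item[(i)] For all $c\in\R$, no bounded component of $H_c\setminus F_1$ lies in $F_2$.
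\item[(ii)] $(F_1,F_2)$ is a $P$-Runge pair.
\item[(iii)] For all $c\in\R$ and $\varepsilon>0$, no bounded component of $S_{c,\varepsilon}\setminus F_1$ lies in $F_2$.
\end{itemize}
If $F_2=\R^d$, the three statements are equivalent in each of the following cases.
\begin{itemize}
\item[(a)] $d\geq3$, and $\partial F_1$ is a $C^1$-hypersurface to which $e_1$ is nowhere normal.
\item[(b)] $d=2$, $F_1$ has continuous boundary, and the function $x_1$ has no local extremum, strict or not, on $\partial F_1$.
\item[(c)] $\partial F_1$ is locally a continuous graph in one of the directions $e_2,\ldots,e_d$.
\end{itemize}
\end{thmB}

Cases (a) and (b) are those of \cite{CK1}. Case (c) contains both and is not considered there. Apart from the open mapping and Hahn--Banach theorems, our proofs rest on four textbook results, stated in Section \ref{sec:prelim}, all of which are used in \cite{CK1} too. The savings occur at three places.

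First, \cite{CK1} obtains the support criterion from an abstract theorem of Tr\`eves, after identifying the strong duals of the jet spaces by the duality theory of Fr\'echet--Schwartz spaces and transposing the maps between them. We never dualize a jet space. Instead we use the open map $P(D)$ to move the problem into $C^\infty(\R^d)$, where the criterion is the Hahn--Banach theorem.

Second, the implication (ii)$\Rightarrow$(iii) needs solutions supported in a thin slab. In \cite{CK1} they are quoted from \cite[Theorem 5]{Kalmes}, whose proof combines H\"ormander's half-space solutions with an explicit solution formula for the Cauchy problem. The later construction in \cite[Section 2]{CK2} estimates all derivatives of a multinomial expansion of that formula. Both give smooth solutions which are real analytic inside a slab. We only need a continuous solution which is non-zero at one point, and a Neumann series with one uniform estimate provides it. The use of compactly supported Gevrey functions as Cauchy data is classical. It goes back to Tychonoff's series for the heat equation \cite{Tychonoff}; see also Cohoon \cite{Cohoon} and \cite[Section 12.7]{Hor2}.

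Third, \cite[Propositions 20 and 22]{CK1} prove (iii)$\Rightarrow$(i) by constructing a Jordan curve when $d=2$ and by matching the sides of $\partial F_1$ in a system of charts when $d\geq3$. Our argument works in every dimension and never compares two charts.

The two remaining ideas, to cut off a global solution along a component and to propagate zeros by Holmgren's theorem, are taken from \cite{CK1}; for the latter see also \cite{DK,Kalmes}. We state each of them once, in a form which serves both Theorem A and Theorem B.

Section \ref{sec:prelim} fixes notation. The support criterion is proved in Section \ref{sec:general}, Theorem A in Section \ref{sec:elliptic}, and Theorem B in Section \ref{sec:nonelliptic}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P\in\C[\xi_1,\ldots,\xi_d]$ has degree $m\geq1$ and principal part $P_m$. We put $D=-i\partial$ and $\check P(\xi)=P(-\xi)$, so that $\check P(D)$ is the transpose of $P(D)$. A hyperplane with normal $N\in\R^d\setminus\{0\}$ is \emph{characteristic} if $P_m(N)=0$, and $P$ is \emph{elliptic} if there is no such hyperplane. These notions are the same for $P$ and $\check P$. Components are connected components, and $B(x,\delta)$ is the open ball of radius $\delta$ about $x$. We write $\E$ for the Fr\'echet space $C^\infty(\R^d)$ and $\E'$ for its dual, the space of compactly supported distributions.

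A \emph{smooth Whitney jet} on a closed set $F\subset\R^d$ is a family $f=(f^{(\alpha)})_{\alpha\in\N_0^d}$ of continuous functions on $F$ such that, for all $\alpha$ and $n$,
\[
f^{(\alpha)}(y)-\sum_{|\beta|\leq n}f^{(\alpha+\beta)}(x)\frac{(y-x)^\beta}{\beta!}=o(|x-y|^n)
\]
as $|x-y|\to0$, uniformly on compact subsets of $F$. These jets form a Fr\'echet space $\E(F)$. Its seminorms are the suprema, over compact sets, of the moduli of the $f^{(\alpha)}$ and of the above remainders divided by $|x-y|^n$. The map
\[
\rho_F\colon\E\to\E(F),\qquad g\mapsto(\partial^\alpha g|_F)_\alpha,
\]
is continuous. Its kernel $\cI_F$ consists of the functions all of whose derivatives vanish on $F$. Derivatives act on jets by shifting the index, so $P(D)\rho_F=\rho_FP(D)$. The kernel of $P(D)$ in $\E(F)$ is a closed subspace, denoted by $\E_P(F)$.

\begin{definition}\label{def:runge}
Let $F_1\subset F_2$ be closed and let $r\colon\E(F_2)\to\E(F_1)$ be the restriction. Following \cite{CK1}, we say that $(F_1,F_2)$ is a \emph{$P$-Runge pair} if the closure of $r\E_P(F_2)$ is $\E_P(F_1)$.
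\end{definition}

We use the following classical results.
\begin{itemize}
\item[(W)] The map $\rho_F$ is surjective (Whitney \cite{Whitney}).
\item[(M)] The map $P(D)\colon\E\to\E$ is surjective (Malgrange \cite{Malgrange}; see \cite[Section 10.6]{Hor2}).
\item[(S)] A distribution $u\in\E'$ annihilates $\cI_F$ if and only if $\supp u\subset F$. One direction is the definition of the support, and the other is \cite[Theorem 2.3.3]{Hor1}.
\item[(H)] Let $X_1\subset X_2$ be open convex sets such that every characteristic hyperplane meeting $X_2$ meets $X_1$. Then a distribution solution of $P(D)u=0$ in $X_2$ which vanishes in $X_1$ vanishes in $X_2$ (Holmgren's theorem; see \cite[Theorem 8.6.8]{Hor1}).
\end{itemize}

\section{Runge pairs for arbitrary operators}\label{sec:general}

The following criterion is \cite[Theorem 5]{CK1}.

\begin{theorem}\label{thm:criterion}
Closed sets $F_1\subset F_2\subset\R^d$ form a $P$-Runge pair if and only if, for all $u\in\E'$,
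\begin{equation}\label{eq:support}
\supp u\subset F_2\ \text{ and }\ \supp\check P(D)u\subset F_1\quad\Longrightarrow\quad\supp u\subset F_1.
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho=\rho_{F_1}$, $\cI_j=\cI_{F_j}$ and $\cM=\cI_2+P(D)\cI_1$. Then $\cM$ is a subspace of the closed space $\cI_1$. Let $g\in\E$. By (W), the jet $\rho g$ extends to an element of $\E_P(F_2)$ exactly when $P(D)(g-h)\in\cI_2$ for some $h\in\cI_1$. In other words,
\begin{equation}\label{eq:identity}
\rho^{-1}\big(r\E_P(F_2)\big)=P(D)^{-1}(\cM).
\end{equation}
By (W), (M) and the open mapping theorem, $\rho$ and $P(D)\colon\E\to\E$ are open. Preimages under continuous open maps commute with closures, so \eqref{eq:identity} gives
\[
\rho^{-1}\big(\overline{r\E_P(F_2)}\big)=P(D)^{-1}(\overline{\cM}),\qquad\text{while}\qquad\rho^{-1}\big(\E_P(F_1)\big)=P(D)^{-1}(\cI_1).
\]
Both maps being surjective, $(F_1,F_2)$ is a $P$-Runge pair if and only if $\overline{\cM}=\cI_1$. By the Hahn--Banach theorem this means that every $u\in\E'$ which annihilates $\cI_2$ and $P(D)\cI_1$ annihilates $\cI_1$. By (S), this is \eqref{eq:support}.
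\end{proof}

All our necessary conditions come from the next corollary, which isolates the construction in \cite[Corollary 9 and Theorem 19]{CK1}.

\begin{corollary}\label{cor:obstruction}
Let $F_1\subset F_2$ be closed, let $S\subset\R^d$ be open, and let $G\subset F_2$ be a bounded component of $S\setminus F_1$. Suppose that a continuous function $v$ on $\R^d$ satisfies $\check P(D)v=0$ in the sense of distributions, $\supp v\subset S$, and $v(p)\neq0$ for some $p\in G$. Then $(F_1,F_2)$ is not a $P$-Runge pair.
\end{corollary}

\begin{proof}
The set $G$ is open. Hence the support of $u=\mathbf 1_Gv$, a compact subset of $\overline G\subset F_2$, contains the point $p\notin F_1$. Let $x\notin F_1$. If $x\in S$, then $\mathbf 1_G$ is constant near $x$. If $x\notin S$, then $v$ vanishes near $x$. In both cases $\check P(D)u=0$ near $x$, so $u$ violates \eqref{eq:support}.
\end{proof}

\section{Runge pairs for elliptic operators}\label{sec:elliptic}

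We prove the sufficient condition in a form which also applies in the next section; compare \cite[Theorem 16]{CK1}.

\begin{prop}\label{prop:sufficient}
Let $F_1\subset F_2$ be closed, and let $W\subset\R^d$ be a subspace orthogonal to all real zeros of $P_m$. Suppose that, for each translate $L$ of $W$, no bounded component of $L\setminus F_1$ lies in $F_2$. Then $(F_1,F_2)$ is a $P$-Runge pair.
\end{prop}

\begin{proof}
Let $u\in\E'$ satisfy the two hypotheses in \eqref{eq:support}, and let $L$ be a translate of $W$. We claim that $Z=(L\setminus F_1)\cap\supp u$ is open in $L\setminus F_1$.

Take $y\in Z$ and an open ball $B$ about $y$ which misses $F_1$. Suppose that some $z\in B\cap L$ is not in $\supp u$. For small $\delta>0$, the distribution $u$ vanishes in $X_1=B(z,\delta)$, and $X_2=[y,z]+B(0,\delta)$ lies in $B$, where $\check P(D)u=0$. Characteristic hyperplanes are parallel to $y-z\in W$, so those meeting $X_2$ meet $X_1$. By (H), $u$ vanishes near $y$. This contradiction proves the claim.

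As $Z$ is also closed in $L\setminus F_1$, it is a union of components of that set. These lie in the compact set $\supp u\subset F_2$, so by assumption $Z$ is empty. The translates of $W$ cover $\R^d$, hence $\supp u\subset F_1$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
For the first assertion, apply Corollary \ref{cor:obstruction} with $S=\R^d$ and $v(x)=e^{i\langle\zeta,x\rangle}$, where $\zeta\in\C^d$ is a zero of $\check P$. For the second, apply Proposition \ref{prop:sufficient} with $W=\R^d$.
\end{proof}

\section{Runge pairs for operators with one characteristic direction}\label{sec:nonelliptic}

To use Corollary \ref{cor:obstruction} in a slab, we need a substitute for the exponential.

\begin{prop}\label{prop:slab}
Let $P$ be as in Theorem B and let $\eta>0$. There is a continuous function $v$ on $\R^d$ with $\check P(D)v=0$, $v(0)\neq0$ and $\supp v\subset\{|x_1|\leq\eta\}$.
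\end{prop}

\begin{proof}
We look for a function of $t=x_1$ and $s=x_d$ alone. Since $Q_m=P_m(e_d)\neq0$ and $Q_k$ has degree less than $m-k$ in $\xi_1$ for $k<m$, the operator $\check P(D)$ acts on such functions as a non-zero multiple of
\[
\partial_s^m-R,\qquad\text{where}\quad R=\sum_{a+b<m}r_{ab}\,\partial_t^a\partial_s^b,\quad r_{ab}\in\C.
\]
Put $\sigma=1+1/(2m)$. Choose $g\in C^\infty(\R)$, supported in $[-\eta,\eta]$, with $g(0)\neq0$ and
\begin{equation}\label{eq:gevrey}
|g^{(j)}|\leq A^j(j!)^\sigma\qquad(j\in\N_0)
\end{equation}
for some $A\geq1$; the usual construction is recalled at the end of the proof. Let $J$ denote integration in $s$ starting from $0$, and set
\[
v=\sum_{n=0}^\infty v_n,\qquad v_0(t,s)=g(t),\qquad v_{n+1}=J^mRv_n.
\]

The operator $J^m\partial_t^a\partial_s^b$ sends $w_{j,k}=g^{(j)}(t)s^k/k!$ to $w_{j+a,\,k+m-b}$ or to $0$. Since $a+b<m$, it raises $k$ by at most $m$ and $k-j$ by at least $1$. By induction, $v_n$ is a linear combination of functions $w_{j,k}$ with
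\[
j+n\leq k\leq mn,
\]
and the moduli of the coefficients add up to at most $K^n$, where $K=\sum|r_{ab}|$. For these indices and $n\geq1$ we have $j!/k!\leq1/n!$ and $(j!)^{1/(2m)}\leq(mn)^{n/2}$. Therefore \eqref{eq:gevrey} gives, for $|s|\leq\ell$ and $\ell\geq1$,
\[
|v_n(t,s)|\leq K^n(A\ell)^{mn}\,\frac{(mn)^{n/2}}{n!}.
\]
As $n!\geq(n/e)^n$, the series converges locally uniformly. Its sum is continuous, vanishes for $|t|\geq\eta$, and satisfies $v(t,0)=g(t)$. Since $\partial_s^mv_0=0$ and $\partial_s^mv_{n+1}=Rv_n$, termwise differentiation in the sense of distributions yields $\partial_s^mv=Rv$.

It remains to recall the construction of $g$ (compare \cite[Section 7.1]{John}). Let $h(t)=\exp(-t^{-2m})$ for $t>0$ and $h(t)=0$ otherwise. Fix $\theta\in(0,1)$ such that $\operatorname{Re}z^{-2m}\geq1/2$ for $|z-1|\leq\theta$. For $t>0$ and $y=t^{-2m}$, Cauchy's estimate on the circle $|z-t|=\theta t$ and the inequality $y^je^{-y}\leq j!$ give
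\[
|h^{(j)}(t)|\leq j!\,\theta^{-j}\big(y^je^{-my}\big)^{1/(2m)}\leq\theta^{-j}(j!)^\sigma.
\]
By Leibniz' rule, $g(t)=h(\eta+t)h(\eta-t)$ satisfies \eqref{eq:gevrey} with $A=2/\theta$.
\end{proof}

We turn to the passage from a hyperplane to a slab.

\begin{definition}\label{def:boundary}
A closed set $F\subset\R^2$ has \emph{continuous boundary} if every $p\in\partial F$ has an open neighborhood $U$ and a homeomorphism of the unit disc onto $U$ which maps $0$ to $p$ and the horizontal diameter onto $\partial F\cap U$.

For a closed set $F\subset\R^d$, we say that $\partial F$ is \emph{locally a continuous graph in one of the directions $e_2,\ldots,e_d$} if for every $p\in\partial F$ there are an open neighborhood $U$, an index $j\geq2$ and a continuous function $\varphi\colon\R^d\to\R$, independent of $x_j$, such that
\begin{equation}\label{eq:graph}
\partial F\cap U=\{x\in U\colon x_j=\varphi(x)\}.
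\end{equation}
It is enough to have $\varphi$ defined near $p$, since we may shrink $U$ and multiply $\varphi$ by a cut-off function independent of $x_j$.
\end{definition}

\begin{prop}\label{prop:thicken}
Let $F\subset\R^d$ be closed, with $\partial F$ locally a continuous graph in one of the directions $e_2,\ldots,e_d$. Then each bounded component $C$ of $H_c\setminus F$ lies in a bounded component of $S_{c,\varepsilon}\setminus F$ for some $\varepsilon>0$.
\end{prop}

\begin{proof}
Put $\Omega=\R^d\setminus F$. We first slide $\Omega$ into $H_c$ near a point $p\in\overline C$. If $p\in\partial F$, take $U,j,\varphi$ as in \eqref{eq:graph}. Otherwise take a neighborhood $U$ which misses $\partial F$, and put $j=2$ and $\varphi=0$. For $x\in\R^d$ consider the path
\[
\gamma_x(t)=x+te_1+\big(\varphi(x+te_1)-\varphi(x)\big)e_j,\qquad t\text{ between }0\text{ and }c-x_1.
\]
It leads from $x$ to a point $\pi(x)\in H_c$. The map $\pi$ is continuous and fixes $H_c$ pointwise. The diameter of $\gamma_x$ tends to $0$ as $x_1\to c$, uniformly for $x$ in bounded sets. Hence there is an open ball $V\subset U$ about $p$ such that $\gamma_x$ stays in $U$ for all $x\in V$. The function $x_j-\varphi(x)$ is constant along each path. So for $x\in V\cap\Omega$ the path $\gamma_x$ misses $\partial F$, and thus stays in $\Omega$. In particular, $\pi(V\cap\Omega)\subset H_c\cap\Omega$.

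Cover $\overline C$ by finitely many such balls $V$, each with its own paths and its own map $\pi$. Choose $\delta>0$ such that every ball $B(q,2\delta)$ with $q\in C$ lies in one of them. Then choose $\varepsilon>0$ such that, for each of these $V$, the paths $\gamma_x$ with $x\in V\cap S_{c,\varepsilon}$ have diameter less than $\delta$. Let
\[
G=\{x\in\Omega\colon x\text{ is joined to }C\text{ by a path in }\Omega\text{ of diameter less than }\delta\}.
\]
This set is bounded, open, and contains $C$. It suffices to show that $G\cap S_{c,\varepsilon}$ is closed in $\Omega\cap S_{c,\varepsilon}$, for then it contains the component in question.

Let $x\in\overline G\cap\Omega\cap S_{c,\varepsilon}$. Adding a short segment to a path ending near $x$, we join some $q\in C$ to $x$ by a path in $\Omega$ of diameter less than $2\delta$. This path lies in one of the balls $V$. The corresponding map $\pi$ carries it to a path in $H_c\cap\Omega$ from $q$ to $\pi(x)$. Hence $\pi(x)\in C$, and the path $\gamma_x$ shows that $x\in G$.
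\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition \ref{prop:sufficient} with $W=H_0$ shows that (i) implies (ii).

Suppose that a bounded component $G$ of $S_{c,\varepsilon}\setminus F_1$ lies in $F_2$. Pick $p\in G$ and take $v$ from Proposition \ref{prop:slab} with $0<\eta<\varepsilon-|p_1-c|$. Corollary \ref{cor:obstruction}, applied to $S=S_{c,\varepsilon}$ and $v(\cdot-p)$, shows that (ii) fails. Thus (ii) implies (iii).

Now let $F_2=\R^d$. In case (c), Proposition \ref{prop:thicken} shows that (iii) implies (i). It remains to see that (a) and (b) are special cases of (c). Under (a), the normal at each point of $\partial F_1$ has a non-zero coordinate with index $j\geq2$, and the implicit function theorem gives \eqref{eq:graph}. Under (b), each boundary point has an open neighborhood $U$ and a homeomorphism $(\alpha_1,\alpha_2)\colon(-1,1)\to\partial F_1\cap U$. The function $\alpha_1$ has no local extremum. It is therefore injective, since between two points with equal values it would have one. So $\alpha_1$ is a homeomorphism onto an open interval, and $\partial F_1\cap U$ is the graph of the continuous function $\alpha_2\circ\alpha_1^{-1}$ over that interval.
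\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:slab} also works for $t\in\R^l$, $1\leq l<d$, with $g(t_1)\cdots g(t_l)$ in place of $g$ and with $j$ standing for the order of a derivative in $t$. It gives a non-zero continuous solution supported in $[-\eta,\eta]^l\times\R^{d-l}$ whenever $P_m(\xi_1,\ldots,\xi_l,0,\ldots,0,\xi_d)$ is a non-zero multiple of $\xi_d^m$. This is the normal form of the operators in \cite[Section 2]{CK2}.
\end{remark}

\end{document}
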